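# An Instance-optimal $L_2$-type Test for Discrete Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constant factors, how many observations are needed to test whether an unknown discrete distribution equals a given distribution $q$ or is at total variation distance more than $\varepsilon$ from it. The answer is an explicit functional of $q$. It holds for every $q$ and every $\varepsilon\in(0,1)$, with the same $\varepsilon$ in the upper and lower bounds, and so settles an open problem of Canonne (2024). Besides the known $\ell_{2/3}$-norm of the heavy symbols, it involves the $\ell_{3/2}$-norm of the light ones, which produces a phase transition with a new exponent $2/5$. We also solve the problem for the Hellinger distance. For both distances we obtain the optimal dependence on the error probability when $\varepsilon$ is bounded away from one.

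## 1 Introduction

Deciding whether categorical data follow a given distribution $q$ is among the oldest problems in statistics. In computer science it is called identity testing. In the worst case over distributions on $N$ symbols, detecting a total variation distance $\varepsilon$ takes order $N^{1/2}/\varepsilon^2$ observations (Paninski, 2008; Valiant and Valiant, 2017). Diakonikolas et al. (2018) find the worst-case dependence on the error probability, and Daskalakis et al. (2018) treat the Hellinger distance.

A particular $q$ can be far easier than the worst case. Valiant and Valiant (2017) bound its sample complexity through the $\ell_{2/3}$-norm of a truncation of $q$. Diakonikolas and Kane (2016), Balakrishnan and Wasserman (2019) and Blais et al. (2019) give related bounds, and Chhor and Carpentier (2022) find the critical distance at a given sample size up to a constant factor. All these results lose a constant factor in $\varepsilon$, and such a factor can change the sample size by an arbitrarily large ratio. Canonne (2024) therefore poses the open problem of finding a functional that characterizes the sample complexity itself. The instance-specific question for the Hellinger distance is raised in Canonne (2017). To our knowledge, neither has been answered.

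We answer both with a test that resembles, in one respect, that of Chang et al. (2026). In testing for white noise, they show that the diagonal and off-diagonal parts of an $L_2$-type statistic fluctuate on different scales, and that separating them leads to one procedure for all dimensional regimes. In identity testing, several regimes occur at once within the same $q$. On the heavy symbols we delete the diagonal. On the light symbols we calibrate the two parts separately and combine them by Hölder's inequality. This certifies how much of the light mass must survive, a quantity that the earlier bounds do not capture. A prior built from random multipliers shows that the resulting test is optimal.

Several ingredients are borrowed. Off-diagonal statistics for counts appear in Goldreich and Ron (2000), Chan et al. (2014) and Valiant and Valiant (2017). Cutting $q$ by the $\ell_2$-norm of its tail, and placing a sparse prior on that tail, follow Chhor and Carpentier (2022). Singleton counts and paired random signs are used by Paninski (2008), and the splitting of symbols by Diakonikolas and Kane (2016).

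*Notation.* Write $[k]=\{1,\ldots,k\}$, $x_+=\max(x,0)$ and $p(I)=\sum_{i\in I}p_i$. The letters $c$ and $C$ denote positive universal constants that may change from line to line. The relations $\lesssim$ and $\asymp$ hide such constants.

## 2 Preliminary

The alphabet is $\{0,1,2,\ldots\}$, labelled so that $q_0=0$ and $q_1\ge q_2\ge\cdots$. We observe independent draws from an arbitrary distribution $p$ on this alphabet. Let $a_1(x,y)=\min(x,y)$ and $a_2(x,y)=(xy)^{1/2}$. Fix $r\in\{1,2\}$ and define
$$
A_I(p)=\sum_{i\in I}a_r(p_i,q_i),\qquad A(p)=\sum_{i\ge0}a_r(p_i,q_i),\qquad D(p)=1-A(p).
$$
Then $D$ is the total variation distance if $r=1$ and the squared Hellinger distance if $r=2$. For $\varepsilon\in(0,1)$, consider
$$
H_0:p=q\qquad\text{versus}\qquad H_1:D(p)>\varepsilon .
$$
For $\delta\in(0,1/3]$, let $n^*=n^*(q,\varepsilon,\delta)$ be the smallest sample size at which some randomized test has both error probabilities at most $\delta$. Throughout, $t=\lceil\log(1/\delta)\rceil\ge2$.

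For $r=1$ and $\delta=1/3$, the bounds of Valiant and Valiant (2017) have the form
$$
\frac1\varepsilon+\frac{\|q^{-\max}_{-c_2\varepsilon}\|_{2/3}}{\varepsilon^2}\ \lesssim\ n^*\ \lesssim\ \frac1\varepsilon+\frac{\|q^{-\max}_{-c_1\varepsilon}\|_{2/3}}{\varepsilon^2}, \tag{1}
$$
with constants $c_1<1<c_2$. Here $q^{-\max}_{-x}$ omits the largest entry of $q$ and its smallest entries up to total mass $x$. Our proofs do not use (1).

A *Poisson sample of intensity $n$* from a finite measure $p$ consists of independent counts $N_i\sim{\rm Poi}(np_i)$. A weighted $L_2$-type statistic on a set $I$ decomposes as
$$
\sum_{i\in I}w_i(N_i-nq_i)^2=U+\sum_{i\in I}w_iN_i,\qquad U=\sum_{i\in I}w_i\{(N_i-nq_i)^2-N_i\}. \tag{2}
$$
Since $N_i^2$ counts ordered pairs of observations equal to $i$, the statistic $U$ is what remains after the diagonal pairs are deleted. Define
$$
d_1(I)=\sum_{i\in I}(q_i-p_i)_+,\qquad \rho_1(I,n)=n^{-1/2}\Big(\sum_{i\in I}q_i^{2/3}\Big)^{3/4},
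$$
$$
d_2(I)=\sum_{i\in I}(p_i^{1/2}-q_i^{1/2})^2,\qquad \rho_2(I,n)=n^{-1}|I|^{1/2}.
$$
The following is a version, for subsets of the alphabet, of the upper bounds of Valiant and Valiant (2017) and Daskalakis et al. (2018).

**Proposition 1.** *Let $I$ be a finite nonempty subset of the support of $q$, and let $n>0$. With suitable weights, a test based on $U$ distinguishes $q$ from $\{p:d_r(I)\ge C\rho_r(I,n)\}$ with both errors at most $1/3$.*

**Remark 1.** If the symbols in $I$ are very light, then $\rho_r(I,n)$ exceeds $q(I)$ and Proposition 1 gives no lower bound on $A_I(p)$. Conceding all of $q(I)$ costs only a constant factor in the critical distance. Section 4.1 shows that the sample size can nevertheless depend polynomially on the small part of $q(I)$ that an undetectable alternative must retain.

## 3 An instance-optimal $L_2$-type test

For an integer $m\ge2t$, let $k=k(m)$ be the smallest positive integer such that
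$$
q_{k+1}\le\frac1m,\qquad \sum_{i>k}q_i^2\le\frac t{m^2},\qquad \sum_{i\le k}q_i\ge\frac tm. \tag{3}
$$
Call $[k]$ the *head* and $T=\{k+1,k+2,\ldots\}$ the *tail*. Put $\beta=q([k])$ and $\tau=q(T)=1-\beta$, and define $G$, $u$ and $L$ as follows.

| | Total variation ($r=1$) | Squared Hellinger ($r=2$) |
|---|---|---|
| $G$ | $t^{1/4}m^{-1/2}\big(\sum_{i=2}^kq_i^{2/3}\big)^{3/4}$ | $m^{-1}\{t(k-1)\}^{1/2}$ |
| $u$ | $\min(\beta,1-q_1)$ | $\min(\beta,\tau)$ |
| $L$ | $m^2t^{-1}\big(\sum_{i>k}q_i^{3/2}\big)^2$ | $mt^{-1/2}\big(\sum_{i>k}q_i^{4/3}\big)^{3/2}$ |

Set
$$
\Gamma=\frac G{2000}+\Big(\frac{tu}m\Big)^{1/2}+\frac tm,\qquad \psi(m)=\tau+\min(\beta,\Gamma)-\frac L{200}, \tag{4}
$$
and
$$
\Phi(q,\varepsilon,\delta)=\min\{m\ge2t:\psi(m)\le\varepsilon\}. \tag{5}
$$
Informally, an undetectable alternative can gain distance $\min(\beta,\Gamma)$ on the head. On the tail it can gain the whole mass $\tau$, except for an amount of order $L$. The numbers 200 and 2000 are not optimized.

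Algorithm 1 outlines the test. Its thresholds are given in Sections A and C of the supplementary material.

> **Algorithm 1.** Identity test at scale $m$
>
> 1. Compute $k$, $\beta$, $\Gamma$ and $L$.
> 2. If $\Gamma<\beta$, test the head. Combine tests based on $U$ over $t$ disjoint blocks of symbols with at most $2^t$ tests on the total counts of sets of symbols.
> 3. If $\Gamma<\beta$ and $L>t/m$, also test the tail. Reject when a weighted count of the symbols seen once is too small, or when the number of symbols seen more than once is too large.
> 4. If $\Gamma\ge\beta$ and $L>0$, run the test of Step 3 on the tail enlarged by head mass about $t/m$.
> 5. Reject $H_0$ if any test that was run rejects.

**Theorem 1.** *For every $q$ and $m\ge2t$, there is a test with at most $Cm$ observations that distinguishes $q$ from $\{p:D(p)>\psi(m)\}$ with both errors at most $\delta$.*

The converse holds at exactly the same distance.

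**Theorem 2.** *For every $q$ and $m\ge2t$, if a test with $n_0$ observations distinguishes $q$ from $\{p:D(p)\ge\psi(m)\}$ with both errors at most $\delta$, then $\max(n_0,t)\ge cm$.*

Together they give our main result.

**Theorem 3.** *For both distances, every $q$, every $\varepsilon\in(0,1)$ and every $\delta\in(0,1/3]$,*
$$
\max\{n^*(q,\varepsilon,\delta),\,t\}\asymp\Phi(q,\varepsilon,\delta).
$$
*In particular, $n^*\asymp\Phi$ for all $\varepsilon\in(0,1)$ if $\delta=1/3$, and for all $\delta\le1/3$ if $\varepsilon\le0.99$.*

The case $r=1$, $\delta=1/3$ is the problem of Canonne (2024). Theorem 3 leaves the order of $n^*$ undetermined only when $\delta\to0$, $\varepsilon\to1$ and $\Phi\asymp t$ hold together.

**Remark 2.** Hölder's inequality and (3) give $L\le\tau$, so $\psi(m)\asymp\tau+\min(\beta,\Gamma)$. Hence $L$ is invisible to any analysis that determines the critical distance only up to a constant factor.

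**Remark 3.** Some authors require $p$ to vanish outside the support of $q$. For $r=1$, Theorem 3 also holds under that convention, provided that $H_1$ is nonempty. See Section E.

## 4 Examples

### 4.1 A phase transition

Let $q_1=1/2$ and $q_2=\cdots=q_{N+1}=1/(2N)$, with $t\le N$. For $2t\le m\le2(Nt)^{1/2}$ we have $k=1$, $G=0$ and $\beta=\tau=u=1/2$, so $\min(\beta,\Gamma)\asymp(t/m)^{1/2}$. Moreover,
$$
L=\frac{m^2}{8Nt}\quad(r=1),\qquad L=\frac m{4(Nt)^{1/2}}\quad(r=2).
$$
For every $m$ we have $\tau\le2Nt/m^2$, so $\psi(m)\le1/4$ once $m$ is a large constant multiple of $(Nt)^{1/2}$. Solving $\psi(m)\le\varepsilon$ gives the following orders of $n^*$, where $0<x\le1/4$.

| $\varepsilon$ | Total variation | Squared Hellinger |
|---|---|---|
| $1/2-x$ | $\max\{(Ntx)^{1/2},\,N^{2/5}t^{3/5}\}$ | $\max\{x(Nt)^{1/2},\,N^{1/3}t^{2/3}\}$ |
| $1/2$ | $N^{2/5}t^{3/5}$ | $N^{1/3}t^{2/3}$ |
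| $1/2+x$ | $\min\{t/x^2,\,N^{2/5}t^{3/5}\}$ | $\min\{t/x^2,\,N^{1/3}t^{2/3}\}$ |

At $\varepsilon=1/2$, the two sides of (1) have orders $1$ and $N^{1/2}$. The true order is $N^{2/5}$, so neither side is tight.

### 4.2 A slowly decaying tail

The gap in (1) is not confined to special values of $\varepsilon$. Define $q$ by $\sum_{i>k}q_i=1/\log(k+e)$ for $k\ge0$, and let $\delta=1/3$. Then $q_i\asymp(i\log^2i)^{-1}$ for $i\ge2$.

For large $m$, (3) gives $m\asymp k^{1/2}\log^2k$, and $G\asymp L\asymp\log^{-2}k$ for both distances. Thus $1/\psi(m)=\log k+O(1)$, and
$$
n^*\asymp\varepsilon^{-2}\exp\{1/(2\varepsilon)\}\qquad\text{as }\varepsilon\to0.
$$
The bounds (1) give only $\log n^*\asymp1/\varepsilon$.

## References

Balakrishnan, S. and Wasserman, L. (2019). Hypothesis testing for densities and high-dimensional multinomials: sharp local minimax rates. *Ann. Statist.*, 47.

Blais, E., Canonne, C. L. and Gur, T. (2019). Distribution testing lower bounds via reductions from communication complexity. *ACM Trans. Comput. Theory*, 11.

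Canonne, C. L. (2017). Instance-specific Hellinger testing. *List of Open Problems in Sublinear Algorithms*, sublinear.info.

Canonne, C. L. (2024). Open problem: tight characterization of instance-optimal identity testing. *COLT*, PMLR 247.

Chan, S.-O., Diakonikolas, I., Valiant, G. and Valiant, P. (2014). Optimal algorithms for testing closeness of discrete distributions. *SODA*.

Chang, J., He, J., Li, W. and Lin, C. (2026). An adaptive $L_2$-type test for high-dimensional white noise. arXiv preprint.

Chhor, J. and Carpentier, A. (2022). Sharp local minimax rates for goodness-of-fit testing in multivariate binomial and Poisson families and in multinomials. *Math. Stat. Learn.*, 5.

Daskalakis, C., Kamath, G. and Wright, J. (2018). Which distribution distances are sublinearly testable? *SODA*.

Diakonikolas, I., Gouleakis, T., Peebles, J. and Price, E. (2018). Sample-optimal identity testing with high probability. *ICALP*.

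Diakonikolas, I. and Kane, D. M. (2016). A new approach for testing properties of discrete distributions. *FOCS*.

Goldreich, O. and Ron, D. (2000). On testing expansion in bounded-degree graphs. *ECCC*, TR00-020.

Paninski, L. (2008). A coincidence-based test for uniformity given very sparsely sampled discrete data. *IEEE Trans. Inform. Theory*, 54.

Valiant, G. and Valiant, P. (2017). An automatic inequality prover and instance optimal identity testing. *SIAM J. Comput.*, 46.

---

# Supplementary material

Write $\gamma=1/(r+1)$. For a set $I$ of symbols, define
$$
S_I=\sum_{i\in I}q_i^{1+\gamma},\qquad L_I=(m^2/t)^{1/r}S_I^{(r+1)/r},
$$
so that $L=L_T$ for both distances. We use two standard facts.

*Bernstein's inequality.* Let $X$ be a sum of independent variables, each within $b$ of its mean, with ${\rm var}(X)\le\sigma^2$. Then
$$
{\rm pr}\{|X-EX|>(2\sigma^2x)^{1/2}+bx\}\le2e^{-x}. \tag{S.1}
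$$
If the summands lie in $[0,b]$, we may take $\sigma^2=bEX$.

*Majority votes.* If a test has both errors at most $\eta\le1/3$, a majority vote over $K$ independent copies has both errors at most
$$
\{4\eta(1-\eta)\}^{K/2}\le\eta^{K/20}. \tag{S.2}
$$

## A Auxiliary lemmas

Call a set of distributions *detectable* if a test with at most $Cm$ observations distinguishes it from $q$ with both errors at most $e^{-t}$. Two rules will be used repeatedly.

- It suffices to give a test with errors at most $2e^{-2t}$ that uses Poisson samples of total intensity $O(m)$. Since $m\ge2t$, these samples can be generated from $O(m)$ observations except with probability $e^{-2t}$, and $3e^{-2t}\le e^{-t}$.
- A union of at most $2^t$ sets, detectable with a common constant, is detectable. Reduce each error to $e^{-2t}$ by (S.2), run all the tests on the same data, and reject if any rejects.

In Lemmas A1 and A2 the constant $C$ depends on $\eta$. We apply them only with numerical values of $\eta$.

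**Lemma A1.** *Let $X$ be computed from $m$ observations or from a Poisson sample of intensity $m$. Suppose that, under every $p$, it is a sum of independent variables in $[0,b]$. Put $z=(btE_qX)^{1/2}+bt$. For fixed $\eta>0$, the set $\{p:|E_pX-E_qX|\ge\eta z\}$ is detectable.*

*Proof.* Let $\bar X$ be the average of $K$ independent copies of $X$, and put $\Delta=|E_pX-E_qX|$. By (S.1), with probability at least $1-2e^{-2t}$,
$$
|\bar X-E_pX|\le2K^{-1/2}\{(btE_pX)^{1/2}+bt\}\le2K^{-1/2}\{z+(z\Delta)^{1/2}\}.
$$
For $K$ large in terms of $\eta$, the right side is less than $\eta z/2$ when $\Delta=0$, and less than $\Delta/2$ when $\Delta\ge\eta z$. Reject if $|\bar X-E_qX|>\eta z/2$. $\square$

**Lemma A2.** *Let $I_1,\ldots,I_t$ be disjoint finite subsets of the support of $q$, and let $\rho>0$ satisfy $\rho_r(I_g,m)\le\rho$ for all $g$. For fixed $\eta>0$, the set $\{p:\sum_gd_r(I_g)\ge\eta t\rho\}$ is detectable.*

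*Proof.* Put $y=\eta\rho/10$ and take a Poisson sample of intensity $Km$, with $K\ge40$. For each nonempty $I_g$ and each integer $1\le s\le\lceil2/y\rceil$, split the observations in $I_g$ at random into $40s$ parts. These are independent Poisson samples. Apply Proposition 1 to each part and take a majority vote. We have
$$
\rho_r\{I_g,Km/(40s)\}\le(40s/K)^{r/2}\rho\le s(40/K)^{1/2}\rho .
$$
So, for $K$ large in terms of $\eta$, this vote distinguishes $q$ from $\{d_r(I_g)\ge sy\}$. By (S.2), its errors are at most $3^{-2s}\le e^{-2s}$.

Let $Z_g$ be the largest $s$ whose vote rejects, and let $Z_g=0$ if there is none. The $Z_g$ are independent because the blocks are disjoint. Put $s_g=\lfloor d_r(I_g)/y\rfloor$, which is at most $2/y$. Then
$$
E_q(e^{Z_g})\le1+\sum_{s\ge1}e^{-s}\le e,\qquad E_p(e^{s_g-Z_g})\le1+e^{-s_g}\le e.
$$
Reject if $\sum_gZ_g>3t$. By Markov's inequality, the type I error is at most $e^{-2t}$. Under the alternative, $\sum_gs_g\ge9t$, so the type II error is at most $e^{t+3t-9t}$. $\square$

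The next lemma treats the light symbols.

**Lemma A3.** *Suppose that a set $I$ and a number $\kappa>0$ satisfy*
$$
\max_{i\in I}q_i\le\kappa\le\frac1m,\qquad\sum_{i\in I}q_i^2\le\frac{3t}{m^2},\qquad S_I\ge\frac{\kappa^\gamma t}{2m}.
$$
*Then $\{p:A_I(p)<L_I/200\}$ is detectable.*

*Proof.* From a Poisson sample of intensity $m$, form
$$
Y=\sum_{i\in I}q_i^\gamma\,1(N_i=1),\qquad Z=\sum_{i\in I}1(N_i\ge2).
$$
These are bounded versions of the diagonal counts $N_i$ and the off-diagonal counts $N_i(N_i-1)$. Put $\bar p_i=p_ie^{-mp_i}\le p_i$. Then
$$
E_pY=m\sum_{i\in I}\bar p_iq_i^\gamma,\qquad E_pZ\ge\frac{m^2}2\sum_{i\in I}\bar p_i^2.
$$
Under $q$ we have $mS_I/e\le E_qY\le mS_I$ and $E_qZ\le3t/2$. The summands of $Y$ are at most $b=\kappa^\gamma$, and $bt\le2mS_I$. By Lemma A1, both $\{p:E_pY<mS_I/5\}$ and $\{p:E_pZ>5t/2\}$ are detectable.

Any $p$ outside these two sets satisfies
$$
\sum_{i\in I}\bar p_iq_i^\gamma\ge\frac{S_I}5,\qquad\sum_{i\in I}(\bar p_i^2+q_i^2)\le\frac{8t}{m^2}.
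$$
For $x,y\ge0$ and $r\in\{1,2\}$, we have $x^{r+1}y\le a_r(x,y)^r(x^2+y^2)$. Raise this to the power $\gamma$, sum over $I$, and apply Hölder's inequality. Since $a_r$ is nondecreasing,
$$
S_I/5\le A_I(p)^{1-\gamma}(8t/m^2)^\gamma .
$$
Therefore $A_I(p)\ge5^{-(r+1)/r}8^{-1/r}L_I\ge L_I/200$. $\square$

## B Proof of Proposition 1

Write $\lambda_i=nq_i$, $\mu_i=np_i$ and $\Delta_i=\mu_i-\lambda_i$. The variables $(N_i-\mu_i)^2-N_i$ and $N_i-\mu_i$ are centred and uncorrelated, with variances $2\mu_i^2$ and $\mu_i$. Hence
$$
EU=M:=\sum_{i\in I}w_i\Delta_i^2,\qquad{\rm var}(U)=\sum_{i\in I}w_i^2(2\mu_i^2+4\mu_i\Delta_i^2).
$$
Suppose that $0\le w_i\le\sigma$ and $\sum_iw_i^2\lambda_i^2\le\sigma^2$. Using $\mu_i\le\lambda_i+|\Delta_i|$, we obtain
$$
{\rm var}(U)\le4\sigma^2+8\sigma M+4\sigma^{1/2}M^{3/2}.
$$
Under $q$, the variance is at most $2\sigma^2$. Reject if $U>3\sigma$. By Chebyshev's inequality, both errors are at most $1/3$ provided that $M\ge C\sigma$ under the alternative. It remains to choose the weights.

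*Case $r=1$.* Let $v=\sum_{i\in I}\lambda_i^{2/3}$ and $\sigma=v^{1/2}$. Take $w_i=\lambda_i^{-2/3}$ if $\lambda_i\ge v^{-3/4}$, and $w_i=0$ otherwise. The symbols with $w_i=0$ satisfy $\sum\lambda_i\le v^{-1/4}v=v^{3/4}$. Applying the Cauchy–Schwarz inequality to the others gives
$$
nd_1(I)\le(Mv)^{1/2}+v^{3/4}.
$$
Since $n\rho_1(I,n)=v^{3/4}$, the condition $d_1(I)\ge C\rho_1(I,n)$ implies $M\ge(C-1)^2\sigma$.

*Case $r=2$.* Let $\sigma=|I|^{1/2}$ and $w_i=\min(\lambda_i^{-1},\sigma)$. Then
$$
(\mu_i^{1/2}-\lambda_i^{1/2})^2\le\min(\Delta_i^2/\lambda_i,|\Delta_i|)\le w_i\Delta_i^2+\sigma^{-1}.
$$
Thus $nd_2(I)\le M+\sigma$, and $d_2(I)\ge C\rho_2(I,n)$ implies $M\ge(C-1)\sigma$. $\square$

## C Proof of Theorem 1

By (4), the condition $D(p)>\psi(m)$ is equivalent to
$$
A(p)<(\beta-\Gamma)_++L/200. \tag{C.1}
$$
The minimality of $k$ implies $q_k>0$, so the head lies in the support of $q$. Section C.1 shows that
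$$
\{p:A_{[k]}(p)<\beta-\Gamma/2\}\ \text{is detectable}. \tag{C.2}
$$
We distinguish three cases.

*Case 1: $\Gamma<\beta$ and $L\le t/m$.* Here $L/200\le\Gamma/2$, so every $p$ satisfying (C.1) belongs to the set in (C.2).

*Case 2: $\Gamma<\beta$ and $L>t/m$.* The second condition is equivalent to $S_T>m^{-\gamma}t/m$. Hence Lemma A3 applies to $T$ with $\kappa=1/m$. Every $p$ satisfying (C.1) has either $A_T(p)<L/200$ or $A_{[k]}(p)<\beta-\Gamma$, and both sets are detectable.

*Case 3: $\Gamma\ge\beta$.* Now (C.1) reads $A(p)<L/200$. This is impossible if $L=0$, so assume that $\kappa=q_{k+1}>0$.

Split each head symbol $i$ into $\lceil q_i/\kappa\rceil$ pieces, and send each observation of $i$ to a uniformly chosen piece. This preserves $A(p)$ because $a_r$ is homogeneous of degree one. Each piece has null probability in $[\kappa/2,\kappa]$.

Form $I$ by adding pieces to $T$ until the added null mass first reaches $t/m$. This is possible by (3). Then
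$$
\sum_{i\in I}q_i^2\le\frac t{m^2}+\kappa\Big(\frac tm+\kappa\Big)\le\frac{3t}{m^2},\qquad S_I\ge\Big(\frac\kappa2\Big)^\gamma\frac tm,\qquad L_I\ge L.
$$
Since $A_I(p)\le A(p)<L_I/200$, Lemma A3 applies.

In all cases the errors are at most $e^{-t}\le\delta$. $\square$

### C.1 Proof of (C.2)

Apply Lemma A1 to the number of observations in a set $J$ or in its complement. This shows that $\{p:q(J)-p(J)>\Gamma/4\}$ is detectable whenever
$$
\min\{q(J),1-q(J)\}\le u. \tag{C.3}
$$

*Case $r=1$.* Here $\beta-A_{[k]}(p)=d_1([k])$. Put $k_0=\min(k,t)$. Every $J\subset[k_0]$ satisfies (C.3), because $q(J)\le\beta$ and either $J$ or its complement omits the symbol 1. Since
$$
d_1([k_0])=\max_{J\subset[k_0]}\{q(J)-p(J)\},
$$
the union rule shows that $\{d_1([k_0])>\Gamma/4\}$ is detectable.

If $k>t$, divide $\{t+1,\ldots,k\}$ into residue classes $I_1,\ldots,I_t$ modulo $t$. For $i>t$ we have $q_i^{2/3}\le t^{-1}\sum_{j=i-t+1}^iq_j^{2/3}$. Within one class these windows are disjoint subsets of $\{2,\ldots,k\}$. Hence $\rho_1(I_g,m)\le G/t$. Since $\Gamma/4\ge G/8000$, Lemma A2 shows that $\{d_1([k]\setminus[k_0])>\Gamma/4\}$ is detectable. The two sets cover the set in (C.2).

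*Case $r=2$.* Here
$$
2\{\beta-A_{[k]}(p)\}=d_2([k])+\{\beta-p([k])\},
$$
so on the set in (C.2) one of the two terms exceeds $\Gamma/2$. For the second term, note that $J=[k]$ satisfies (C.3). For the first, divide $[k]$ into $t$ blocks of size at most $1+(k-1)/t$ and apply Lemma A2, with
$$
t\rho=\frac tm\Big(1+\frac{k-1}t\Big)^{1/2}\le\frac tm+G\le2000\,\Gamma.\qquad\square
$$

## D Proof of Theorem 2

Let ${\rm aff}(P,Q)=\int(dP\,dQ)^{1/2}$. We use the following standard properties.

- The affinity is multiplicative over countable products, and $(1-{\rm aff})^{1/2}$ is a metric.
- It satisfies ${\rm aff}(P,Q)\ge1-{\rm TV}(P,Q)$ and, if $Q\ll P$, ${\rm aff}(P,Q)\ge\{E_P(dQ/dP)^2\}^{-1/2}$.
- For Poisson laws, ${\rm aff}\{{\rm Poi}(\lambda),{\rm Poi}(\mu)\}=\exp\{-(\lambda^{1/2}-\mu^{1/2})^2/2\}$.
- The two errors of any test between $P$ and $Q$ sum to at least ${\rm aff}(P,Q)^2/2$.

We construct a random finite measure $\tilde p$. Let $P_n$ be the law of a Poisson sample of intensity $n$ from $q$, and let $Q_n$ be the corresponding mixture under $\tilde p$. Put $h=\min(\beta,\Gamma)$ and $B=10^7$. The proof has three steps.

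**Step 1.** Section D.1 constructs $\tilde p_1,\ldots,\tilde p_k$ and a number $\zeta\in[0,1]$ such that, with probability one,
$$
A_{[k]}(\tilde p)\le\beta-h+\frac L{400},\qquad\tilde p([k])+(1+\zeta)\tau\ge1-\frac{120t}m,\qquad\zeta^2\tau\le\frac{216t}m. \tag{D.1}
$$
For $n\le m$, the head marginals of $P_n$ and $Q_n$ have affinity at least $\exp(-Ctn/m)$.

**Step 2.** Section D.2 constructs $(\tilde p_i)_{i\in T}$, independent of the head, such that with probability at least $1-4e^{-10t}$,
$$
A_T(\tilde p)\le\frac L{400},\qquad\tilde p(T)\ge(1+\zeta)\tau-\frac{(4B+2)t}m. \tag{D.2}
$$
For $n\le m/10$, the tail marginals have affinity at least $\exp(-Ctn/m)$.

**Step 3.** Set $\tilde p_0=5Bt/m$. This coordinate has affinity $\exp\{-5Btn/(2m)\}$. Hence there is a universal $c_0>0$ such that
$$
{\rm aff}(P_n,Q_n)\ge e^{-t}\qquad\text{for }n\le c_0m. \tag{D.3}
$$
On the event (D.2), the total mass of $\tilde p$ is at least one. Its normalization $p$ then satisfies $p\le\tilde p$, so
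$$
A(p)\le A(\tilde p)\le\beta-h+L/200=1-\psi(m).
$$
That is, $D(p)\ge\psi(m)$.

Now take a test as in Theorem 2. By (S.2), a bounded number of repetitions reduces its errors to $e^{-10t}/2$. Let $n=C\max(n_0,t)$ with $C$ large. A Poisson sample of intensity $n$ from a measure of mass at least one supplies enough independent draws from the normalized measure, except with probability $e^{-10t}/2$.

We obtain a test between $P_n$ and $Q_n$ whose errors sum to at most $6e^{-10t}<e^{-2t}/2$. By (D.3), this forces $n>c_0m$, which proves the theorem. $\square$

### D.1 Proof of Step 1

*Case 1: $h\le60t/m$.* Take $\zeta=0$ and $\tilde p_i=q_i(1-h/\beta)^r$ on the head. Then $A_{[k]}(\tilde p)=\beta-h$. The mass removed is at most $2h\le120t/m$, and this also bounds $\sum_{i\in[k]}(\tilde p_i^{1/2}-q_i^{1/2})^2$. All the claims follow.

In the remaining cases $h>60t/m$, so that
$$
\Gamma\le3\max\{G/2000,\,(tu/m)^{1/2}\}.
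$$

*Case 2: $(tu/m)^{1/2}\ge G/2000$.* Then $\Gamma^2\le9tu/m\le9u\Gamma/60$, which gives $\Gamma\le u/6$.

There is a set $J\subset[k]$ with $\min\{q(J),1-q(J)\}\ge u/3$. For $r=2$, take $J=[k]$. For $r=1$, take the shortest prefix $[j]$ with mass at least $u/3$. If $j=1$, its complement has mass at least $u$. If $j>1$, its own mass is at most $2u/3$.

On $J$, put $\tilde p_i=q_i\{1-\Gamma/q(J)\}^r$. This removes a mass $x\le2\Gamma$. Let $\zeta=x/\{1-q(J)\}\le1$, and put $\tilde p_i=(1+\zeta)q_i$ on $[k]\setminus J$, which is empty if $r=2$. Then $A_{[k]}(\tilde p)=\beta-\Gamma$ and $\tilde p([k])+(1+\zeta)\tau=1$. Finally,
$$
\sum_{i\in[k]}\frac{(\tilde p_i-q_i)^2}{q_i}+\zeta^2\tau=\frac{x^2}{q(J)}+\frac{x^2}{1-q(J)}\le\frac{24\Gamma^2}u\le\frac{216t}m .
$$
This gives (D.1) and the affinity bound.

In the last two cases $G/2000>(tu/m)^{1/2}$. Then $\Gamma\le3G/2000$ and $k\ge2$. Take $\zeta=0$ and put $\theta=t/(m^2G)$.

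*Case 3: $q_k\ge\theta$.* For $j\le k/2$, let $x_j=\theta^{1/3}q_{2j}^{2/3}$ if $r=1$, and $x_j=(\theta q_{2j})^{1/2}$ if $r=2$. In both cases $x_j\le q_{2j}$. With independent Rademacher variables $e_j$, set
$$
\tilde p_{2j-1}=q_{2j-1}+e_jx_j,\qquad\tilde p_{2j}=q_{2j}-e_jx_j .
$$
If $k$ is odd, set $\tilde p_k=q_k$. The mass of the head is unchanged.

For $r=1$, put $v=\sum_{i=2}^kq_i^{2/3}$. Then $\theta^{1/3}v=G$ and $\theta^{4/3}v=t/m^2$. Since $q$ is nonincreasing,
$$
\beta-A_{[k]}(\tilde p)=\sum_jx_j\ge\theta^{1/3}v/2=G/2.
$$
For $r=2$, we have $\theta(k-1)=G$ and $\theta^2(k-1)=t/m^2$, and
$$
\beta-A_{[k]}(\tilde p)=\frac12\sum_{i\in[k]}(\tilde p_i^{1/2}-q_i^{1/2})^2\ge\sum_j\frac{x_j^2}{12q_{2j}}\ge\frac G{24}.
$$
In both cases the loss is at least $\Gamma$, so (D.1) holds. In both cases we also have $\sum_jx_j^4/q_{2j}^2\le t/m^2$.

The second moment of the likelihood ratio on the head is
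$$
\prod_j\cosh\{nx_j^2(q_{2j-1}^{-1}+q_{2j}^{-1})\}\le\exp\Big(2n^2\sum_j\frac{x_j^4}{q_{2j}^2}\Big)\le\exp(2tn^2/m^2).
$$
This gives the affinity bound.

*Case 4: $q_k<\theta$.* Since $G\ge\Gamma>60t/m$, we have $q_k<1/(60m)$. Also $\beta-q_k\ge t/m$. Thus $k-1$ satisfies the first and third conditions in (3), and by minimality it violates the second. It follows that $\sum_{i>k}q_i^2\ge0.99\,t/m^2$.

Using $S_T\ge q_k^{\gamma-1}\sum_{i>k}q_i^2$, we obtain
$$
L\ge\frac{0.98\,t}{m^2q_k}\ge0.98\,G.
$$
Hence $h\le3G/2000\le L/400$, and we may take $\tilde p_i=q_i$ on the head. $\square$

### D.2 Proof of Step 2

If $\tau\le Bt/m$, let $T_0=T$. Otherwise let $T_0$ be the shortest initial segment of $T$ with mass at least $Bt/m$. In either case $q(T_0)\le(B+1)t/m$. Let $T_1=\{i\in T\setminus T_0:q_i>0\}$, and set $\tilde p_i=0$ on $T\setminus T_1$. These coordinates have affinity $\exp\{-nq(T_0)/2\}$. If $T_1$ is empty, the proof is complete.

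Otherwise, every $i\in T_1$ satisfies
$$
S_T\ge q_i^\gamma Bt/m. \tag{D.4}
$$
Define
$$
R_i=\max\Big\{1,\ \frac{Bt\,q_i^{\gamma-1}}{m^2S_T}\Big\}.
$$
Let the $\xi_i$ be independent, equal to $R_i$ with probability $1/R_i$ and to zero otherwise. Set $\tilde p_i=(1+\zeta)q_i\xi_i$ on $T_1$. By (3) and (D.4),
$$
q_iR_i\le\frac1m,\qquad\sum_{i\in T_1}q_i^2R_i\le\frac{(B+1)t}{m^2}. \tag{D.5}
$$

*The first bound in (D.2).* Let $X=\sum_{i\in T_1}a_r(q_i\xi_i,q_i)$, so that $A_T(\tilde p)\le2X$. Since $(1-\gamma)/r=\gamma$,
$$
EX=\sum_{i\in T_1}q_iR_i^{-1/r}\le\Big(\frac{m^2S_T}{Bt}\Big)^{1/r}S_T\le B^{-1/2}L.
$$
By (D.5) and (D.4), each summand of $X$ is at most
$$
a_r(1/m,q_i)=q_i^{1/r}m^{1/r-1}\le L/(Bt).
$$
Apply (S.1) with $x=10t$. With probability at least $1-2e^{-10t}$,
$$
X\le(B^{-1/2}+20^{1/2}B^{-3/4}+10B^{-1})L\le L/800.
$$

*The second bound in (D.2).* By (D.5), the sum $\sum_{i\in T_1}q_i(\xi_i-1)$ has centred summands bounded by $1/m$ and variance at most $(B+1)t/m^2$. By (S.1), it is at least $-Bt/m$ with probability at least $1-2e^{-10t}$. Combine this with $q(T_0)\le(B+1)t/m$ and $1+\zeta\le2$.

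*The affinity.* Let $n\le m/10$ and $\lambda_i=n(1+\zeta)q_i\le1$. If a nonnegative integer variable $W$ has mean $\lambda\le1$, its total variation distance from the Bernoulli law with mean $\lambda$ is
$$
E\{W1(W\ge2)\}\le E\{W(W-1)\}.
$$
Apply this to ${\rm Poi}(\lambda_i)$ and to the $i$th marginal $Q_{n,i}$ of $Q_n$, both of which have mean $\lambda_i$. Their total variation distance is at most $\lambda_i^2+\lambda_i^2R_i\le8n^2q_i^2R_i$. The triangle inequality through ${\rm Poi}(\lambda_i)$ now gives
$$
1-{\rm aff}\{{\rm Poi}(nq_i),Q_{n,i}\}\le n\zeta^2q_i+16n^2q_i^2R_i\le\frac12.
$$
Use $1-x\ge e^{-2x}$ on $[0,1/2]$ and multiply over $i\in T_1$. By (D.1) and (D.5), the product is at least $\exp(-Ctn/m)$. $\square$

## E Proofs of Theorem 3 and Remark 3

First, $n^*$ is finite: choose a finite set $J$ with $q(J)>1-\varepsilon/2$ and estimate $A_J(p)$ from the empirical frequencies.

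If $\psi(m)>\varepsilon$, Theorem 2 gives $m\lesssim\max(n^*,t)$. Hence $\Phi$ is finite. Either $\Phi=2t$ or $\psi(\Phi-1)>\varepsilon$, and in both cases $\Phi\lesssim\max(n^*,t)$. Conversely, Theorem 1 with $m=\Phi$ gives $n^*\lesssim\Phi$, and $t\le\Phi$ by definition. This proves the first claim.

For $\delta=1/3$ we have $t=2$ and $n^*\ge1$, so $n^*\asymp\Phi$. For general $\delta$, take $\varepsilon'\in(\varepsilon,1)$. Let $p_i=(1-\varepsilon')^rq_i$ for $i\ge1$, with the remaining mass on the symbol 0. Then $D(p)=\varepsilon'$, and the errors of any test with $n$ observations sum to at least $(1-\varepsilon')^{rn}$. Letting $\varepsilon'\downarrow\varepsilon$ and using $\log\{1/(2\delta)\}\ge t/6$, we get
$$
n^*\ge\frac t{12\log\{1/(1-\varepsilon)\}}. \tag{E.1}
$$
Thus $n^*\gtrsim t$ when $\varepsilon\le0.99$. This completes the proof of Theorem 3. $\square$

For Remark 3, let $n_0\le n^*$ be the sample complexity when $p$ must vanish outside the support of $q$. Mixing $q$ with any admissible alternative gives admissible alternatives at distances decreasing to $\varepsilon$. So (E.1) also holds for $n_0$, and $t/\varepsilon\lesssim\max(n_0,t)$.

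Take $\max(n_0,\lceil t/\varepsilon\rceil)$ observations. Reject if any falls outside the support, and otherwise run the restricted test. Consider an unrestricted $p$ with $D(p)>\varepsilon$.

- If $p_i\ge q_i>0$ for some $i$, move the outside mass of $p$ to $i$. This preserves $D(p)$ and cannot lower the acceptance probability, which is therefore at most $\delta$.
- Otherwise the outside mass equals $D(p)>\varepsilon$, and it is missed with probability at most $e^{-t}\le\delta$.

Hence $n^*\le\max(n_0,\lceil t/\varepsilon\rceil)$, and $\max(n_0,t)\asymp\max(n^*,t)\asymp\Phi$. $\square$
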